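\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{ytableau}
\ytableausetup{boxsize=1.15em, centertableaux}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\N{{\mathbb N}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\bd{{\mathbf d}}
\def\bp{{\mathbf p}}
\def\bq{{\mathbf q}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\noin{\noindent}

\begin{document}

\title[Hereditary targets]{Hereditary targets for the $K$-theoretic
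  Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Buch and Samuel proved that the $K$-theoretic Schubert structure
  constants of a minuscule variety count the increasing tableaux that
  rectify to a minimal tableau.  For Grassmannians of type A we
  determine the largest family of targets that is closed under deleting
  the largest entry and for which this rule is correct.  Repeated
  entries are allowed, and membership can be decided in polynomial time.
  For every target in the family we describe the tableaux to be counted
  without using jeu de taquin.
\end{abstract}

\subjclass[2020]{Primary 14N15; Secondary 05E14, 05E10, 14M15}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to find out which increasing tableaux can
take the place of the minimal tableau in the Littlewood-Richardson rule
of Buch and Samuel \cite{BS}.  For Grassmannians of type A we give a
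complete answer among families of tableaux that are closed under
deleting the largest entry.

Let $X$ be a minuscule variety.  Its Schubert varieties are indexed by
the straight shapes in a partially ordered set $\La_X$, and the classes
of their structure sheaves multiply in $K(X)$ according to
\[
\cO_\la \cdot \cO_\mu = \sum_\nu (-1)^{|\nu|-|\la|-|\mu|}\,
c^\nu_{\la,\mu}\, \cO_\nu \,.
\]
Call an increasing tableau $U$ of straight shape $\mu$ a {\em valid
  target\/} for $X$ if, for all $\la$ and $\nu$, the constant
$c^\nu_{\la,\mu}$ is the number of increasing tableaux of shape
$\nu/\la$ that have $U$ as a rectification under $K$-theoretic jeu de
taquin.

Thomas and Yong \cite{TY} introduced this algorithm and proved that
superstandard tableaux are valid for Grassmannians of type A.  The same
holds for maximal orthogonal Grassmannians \cite{BR, CTY}.  The main
theorem of \cite{BS} says that the minimal tableau $M_\mu$ is valid for
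every minuscule variety, as is any other unique rectification target.
Ilango, Pechenik, and Zlatin \cite{IPZ} extended the combinatorial part
of this theorem to many $d$-complete posets.  Patrias and Pylyavskyy
\cite[Problem~4.4]{PP} asked for a characterization of the unique
rectification targets of type A.  The closest earlier work is that of
Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein, and Tam \cite{G},
who settled the case of hook shapes and proved that right-alignable
tableaux, for example rectangular ones, are unique rectification
targets.

A {\em truncation\/} of $U$ is a tableau obtained by keeping only the
entries up to some bound.  We say that a tableau of type A is a {\em
  hereditary target\/} if each of its truncations, including the tableau
itself, is valid for all Grassmannians that contain its shape.  The
hereditary targets form the largest family of valid targets that is
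closed under truncation.  This family contains the minimal and the
superstandard tableaux.

Our first main result, Theorem~\ref{thm:class}, classifies the
hereditary targets of all shapes.  It describes where the copies of each
entry $z$ may be placed once the smaller entries are in position.  One
condition says that no addable corner may lie between a copy of $z$ and
the nearest copy of $z-1$ on either side.  The other two conditions
compare the lengths of certain monotone subsequences.  The same theorem
applies to tableaux grown from any unique rectification target whose
largest entry occurs once, such as an arbitrary rectangular tableau.

Buch and Samuel also proved that a tableau $T$ of type A rectifies to
$M_\mu$ exactly when the Hecke permutations $w(T)$ and $w(M_\mu)$ agree.
Our second main result, Theorem~\ref{thm:rule}, extends this to every
hereditary target $U$.  We attach to $U$ two explicit sets of intervals
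$\cI(U)$ and $\cJ(U)$ and show that $c^\nu_{\la,\mu}$ is the number of
increasing tableaux $T$ of shape $\nu/\la$ for which $w(T)=w(U)$ and
\[
\lis_I(T) \leq \lis_I(U) \ \text{ for } I \in \cI(U) \,, \qquad
\lds_J(T) \leq \lds_J(U) \ \text{ for } J \in \cJ(U) \,.
\]
Here $\lis_I$ and $\lds_I$ are the maximal lengths of strictly
increasing and strictly decreasing subsequences of the row word with
letters in $I$.  Both sets of intervals are empty for $U=M_\mu$.

These results do not solve the problem of Patrias and Pylyavskyy in
full, because there are valid targets that are not hereditary (see
Remark~\ref{rmk:open}).  For maximal orthogonal Grassmannians we obtain
only a sufficient condition, and we give no new targets for the
remaining minuscule varieties.

To prove that a target is valid we use known invariants: the Hecke
permutation \cite{BKSTY, BS} and the lengths of monotone subsequences
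\cite{TY}.  The idea of applying invariants to truncations appears in
\cite[Thm.~6.9]{BS} and in \cite{G}.  The main new tools are two
families of $K$-Knuth relations, Lemmas \ref{lem:copy} and
\ref{lem:move}.  They produce a second straight tableau in the jeu de
taquin class whenever one of our conditions fails.

Section~\ref{sec:targets} collects the results we need from \cite{BS}.
Section~\ref{sec:rel} proves the two families of relations, and
Section~\ref{sec:interlace} studies the Hecke permutations of the words
that arise from hereditary targets.  The classification and the
Littlewood-Richardson rule are proved in Section~\ref{sec:grass}.
Section~\ref{sec:og} treats maximal orthogonal Grassmannians.

\section{Targets and $K$-Knuth equivalence}\label{sec:targets}

\subsection{Valid targets}

We use the terminology of \cite[\S3]{BS}.  An {\em increasing tableau\/}
is a filling of a skew shape with integers that increase strictly along
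rows and columns.  A {\em rectification\/} is a tableau of straight
shape reached by forward slides.  An {\em anti-rectification\/} is a
tableau reached by reverse slides whose shape is an upper order ideal of
$\La_X$.  A straight tableau $U$ is a {\em unique rectification
  target\/} if no tableau that rectifies to $U$ has another
rectification.  The following is a quick consequence of the results of
\cite{BS}.

\begin{prop}\label{prop:valid}
  Let $X$ be a minuscule variety.  A straight increasing tableau $U$ is
  a valid target for $X$ if and only if it is a unique rectification
  target for $\La_X$.
\end{prop}
\begin{proof}
  Unique rectification targets are valid by \cite[Cor.~3.19 and
  Thm.~4.1]{BS}.  Conversely, let $U$ be valid, of shape $\mu$, and let
  $\mu^\vee$ be the Poincar\'e dual shape.  By \cite[Thm.~4.2]{BS} we
  have $c^{\La_X}_{\la,\mu} = c^{\mu^\vee}_{\la,\emptyset}$, so
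  $\sum_\la c^{\La_X}_{\la,\mu} = 1$.  Since forward and reverse slides
  are inverse to each other, $U$ has exactly one anti-rectification.  By
  \cite[Thm.~4.3]{BS} this is equivalent to being a unique rectification
  target.
\end{proof}

Until Section~\ref{sec:og} all tableaux are increasing tableaux on skew
Young diagrams, with rows numbered from the top, and unique
rectification targets are taken with respect to $\N^2$.  By
Proposition~\ref{prop:valid} and \cite[\S6.1]{BS}, these are the
straight tableaux that are valid for every Grassmannian of type A
containing their shape.

Given an interval $I$, we write $T|_I$ for the tableau formed by the
entries of $T$ that lie in $I$, and we use the same notation for words.
The transpose of $T$ is denoted $T^\dagger$.  A tableau is {\em
  packed\/} if its set of entries is $[1,n] = \{1,\dots,n\}$ for some
$n$.  Slides depend only on the relative order of the entries, so it is
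enough to consider packed targets.

\begin{defn}
  A packed straight tableau $U$ with largest entry $n$ is a {\em
    hereditary target\/} if $U|_{[1,z]}$ is a unique rectification
  target for $1 \leq z \leq n$.
\end{defn}

\subsection{Words}

The {\em $K$-Knuth relation\/} $\equiv$ is the congruence on words of
integers generated by $aa \equiv a$ and $aba \equiv bab$ for all $a$ and
$b$, together with
\[
bac \equiv bca \quad\text{and}\quad acb \equiv cab
\qquad \text{for } a<b<c \,.
\]
Equivalent words have the same set of letters, and their reversals are
equivalent.

A finite set of boxes is {\em hook-closed\/} if, whenever it contains
$[i,j]$ and $[i',j']$ with $i \leq i'$ and $j \leq j'$, it contains
$[i,c]$ for $j \leq c \leq j'$ and $[r,j']$ for $i \leq r \leq i'$.
Skew Young diagrams have this property.  A {\em reading word\/} of an
increasing filling of such a set lists each box before all other boxes
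weakly north-east of it.  One example is the {\em row word}, which reads
the rows from left to right starting at the bottom.  Another is the {\em
  column word}, which reads the columns upwards starting at the left.

The {\em Hecke permutation\/} $w(\bu)$ of $\bu = u_1 \cdots u_p$ is the
product of the simple transpositions $s_{u_1},\dots,s_{u_p}$, formed
from left to right while omitting each factor that would decrease the
length.  Two words have the same Hecke permutation if and only if they
are connected by the {\em Hecke relations\/} $aa \approx a$, $aba
\approx bab$, and $ab \approx ba$ for $|a-b| \geq 2$.  We let
$\lis_I(\bu)$ and $\lds_I(\bu)$ be the maximal lengths of strictly
increasing and strictly decreasing subsequences of $\bu|_I$, and we
abbreviate $\lis_{[s,\infty)}$ to $\lis_{\geq s}$.  These functions are
applied to a tableau through its row word.  All monotone sequences below
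are strictly monotone.

We will use the following results.\smallskip

\noin (K1) \ All reading words of an increasing filling of a hook-closed
shape are $K$-Knuth equivalent \cite[Lemma~5.4]{BS}.\smallskip

\noin (K2) \ Two tableaux are connected by slides if and only if their
row words are $K$-Knuth equivalent.  A straight tableau is a unique
rectification target if and only if no other straight tableau is
equivalent to it \cite[Thm.~6.2 and Cor.~6.3]{BS}.\smallskip

\noin (K3) \ If $\bu \equiv \bv$ and $I$ is an interval, then $\bu|_I
\equiv \bv|_I$, and the functions $w$, $\lis_I$, and $\lds_I$ take the
same values on $\bu$ and $\bv$ \cite[Lemma~5.5, \S6.2, and
\S6.4]{BS}.\smallskip

Deleting the letters outside an interval $I$ respects the Hecke
relations.  Therefore $w(\bu)$ determines $w(\bu|_I)$, as well as the
set of letters of $\bu$.  The row word of $T^\dagger$ is the reversed
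column word of $T$, so $\lis_I(T^\dagger) = \lds_I(T)$.  Transposition
commutes with slides and hence preserves unique rectification targets.

\begin{lemma}\label{lem:split}
  Every non-empty word $\bu$ is equivalent to a word $\bu_1 \bc$ with
  the following properties.

  \noin{\rm(a)} The word $\bc$ is non-empty and decreasing, and its
  first letter is larger than all letters of $\bu_1$.

  \noin{\rm(b)} If $\lis_{\geq s}(\bu) > 0$, then $\lis_{\geq s}(\bu_1)
  = \lis_{\geq s}(\bu) - 1$.

  \noin{\rm(c)} If $\bd$ is a decreasing word whose letters are larger
  than all letters of $\bu$, then $\bd\,\bu \equiv \bu_1 \bd\, \bc$.
\end{lemma}
\begin{proof}
  Write $\bu$ along the antidiagonal of a square and let $K$ be an
  anti-rectification of this tableau inside the square.  Let $\bu_1\bc$
  be the column word of $K$, where $\bc$ comes from the last column.
  Then $\bu \equiv \bu_1\bc$ by (K1) and (K2).  The largest entry of $K$
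  occurs only in the south-east corner, which gives (a).

  The entries of $K$ that are at least $s$ occupy an upper order ideal
  of the square.  An increasing subsequence of the column word meets
  each column at most once, and the bottom row of this ideal meets all
  of its columns.  So $\lis_{\geq s}(\bu)$ is the number of columns of
  the ideal.  The same argument applies to $\bu_1$, which gives (b).

  For (c), attach the letters of $\bd$ in increasing order below the
  last column of $K$.  The result is an increasing filling of a
  hook-closed shape, and both $\bd\,\bu_1\bc$ and $\bu_1\bd\,\bc$ are
  reading words of it.  Now use (K1).
\end{proof}

\section{Two families of $K$-Knuth relations}\label{sec:rel}

We write $\bu < a$ if all letters of the word $\bu$ are smaller than
$a$.  Our first lemma generalizes the relation $34124 \equiv 3124$,
which underlies the basic example of a tableau with two rectifications
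\cite[Ex.~1.3]{TY}.

\begin{lemma}\label{lem:copy}
  Let $a<z$ be integers and let $\bu, \bv < a$ be words.  Then
  \begin{align}
    a\,\bu\,z\,\bv\,z &\equiv a\,\bu\,\bv\,z \,, \label{eqn:right}\\
    z\,\bv\,z\,\bu\,a &\equiv z\,\bv\,\bu\,a \,. \label{eqn:left}
  \end{align}
\end{lemma}
\begin{proof}
  We prove both relations, for all $a$ and $z$, by induction on the
  number $N$ of distinct letters in $\bu\bv$.  The case $N=0$ is clear.
  Since (\ref{eqn:left}) is obtained from (\ref{eqn:right}) by reversal,
  it suffices to prove (\ref{eqn:right}) in the induction step.  Let $b$
  be the largest letter of $\bu\bv$.  By Lemma~\ref{lem:split}(a), any
  word with largest letter $b$ is equivalent to a word $\bp\,b\,\bq$
  with $\bp,\bq<b$.  The induction hypothesis applies to words made from
  the letters of $\bu\bv$ other than $b$, with any of the pairs $(a,z)$,
  $(b,z)$, and $(b,a)$ in place of $(a,z)$.\smallskip

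  \noin{\bf Case 1:} Assume that $\bu$ is empty.  We may take $\bv =
  \bp\,b\,\bq$ with $\bp,\bq<b$.  Induction gives
  \[
  z\bp zb \equiv z\bp b \,, \quad az\bp z \equiv a\bp z \,, \quad
  bz\bq z \equiv b\bq z \,, \quad a\bp ab \equiv a\bp b \,.
  \]
  We also have $abzb \equiv azbb \equiv azb \equiv abz$.  Therefore
  \[
  \begin{split}
    az\bp b\bq z &\equiv az\bp zb\bq z \equiv a\bp zb\bq z
    \equiv a\bp zbz\bq z \equiv a\bp bzb\bq z \\
    &\equiv a\bp abzb\bq z \equiv a\bp abz\bq z
    \equiv a\bp bz\bq z \equiv a\bp b\bq z \,.
  \end{split}
  \]

  \noin{\bf Case 2:} Assume that $b$ does not occur in $\bv$.  Write
  $\bu = \bp\,b\,\bq$ with $\bq<b$.  The claim follows from the relation
  $b\bq z\bv z \equiv b\bq\bv z$, which holds by induction.\smallskip

  \noin{\bf Case 3:} Assume that $b$ does not occur in $\bu$.  Write
  $\bv = \bp\,b\,\bq$ with $\bp<b$.  Induction gives $az\bu z \equiv
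  a\bu z$ and $z\bu z\bp b \equiv z\bu\bp b$.  Together with Case 1
  these imply
  \[
  a\bu z\bv z \equiv az\bu z\bv z \equiv az\bu\bv z \equiv a\bu\bv z \,.
  \]

  \noin{\bf Case 4:} Assume that $b$ occurs in both words.  We may take
  $\bu = \bp\,b\,\bq$ with $\bp,\bq<b$.  Write $\bv = \bp' b\,\bq'$ with
  $\bp'<b$.  Induction gives $b\bq z\bp' b \equiv bz\bq z\bp' b \equiv
  bz\bq\bp' b$ and $a\bp ab \equiv a\bp b$.  Hence
  \[
  a\bu z\bv z \equiv a\bp bz\bq\bv z \equiv a\bp abz\bq\bv z
  \equiv a\bp azb\bq\bv z \equiv a\bp ab\bq\bv z \equiv a\bu\bv z \,,
  \]
  where the fourth step is Case 1 for the word $b\bq\bv$.
\end{proof}

The second lemma moves a letter $e$ to the end of a word $\bx$ with the
help of a word $\by$ that follows $\bx$.  The word $\by$ is restored
afterwards.

\begin{lemma}\label{lem:move}
  Let $\bx$ and $\by$ be words and let $s$ be an integer such that $\ell
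  = \lis_{\geq s}(\bx)$ is positive.  Let $e$ be the smallest integer
  for which $\lis_{[s,e]}(\bx) = \ell$.  Assume that $\by<e$ and
  $\lis_{[s,e-1]}(\bx\by) \geq \ell$.  Then $\bx\by \equiv \bx' e\,\by$
  for some word $\bx'$.
\end{lemma}
\begin{proof}
  We use induction on $\ell$.  By (K3) we may assume that $\bx =
  \bx_1\bc$ is as in Lemma~\ref{lem:split}, so $\lis_{\geq s}(\bx_1) =
  \ell-1$.  An increasing subsequence of $\bx|_{[s,e]}$ of length $\ell$
  ends in $e$.  Its last letter lies in $\bc$ and its other letters lie
  in $\bx_1$.  Write $\bc = \bd\,\bb$, where $\bd$ ends in $e$.  If
  $\bb$ is empty, we are done.  Otherwise let $b<e$ be the first letter
  of the decreasing word $\bb$.

  Suppose that the largest letter $a$ of $\by$ is greater than $b$.
  Write $\by = \bp\,a\,\bq$ with $\bp<a$.  Then (\ref{eqn:left}) gives
  $e\,\bb\,\bp\,a \equiv e\,\bb\,e\,\bp\,a$, so $\bx\by \equiv
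  \bx\,e\,\by$.

  We may therefore assume that all letters of $\by$ are at most $b$.  By
  the minimality of $e$, an increasing subsequence of
  $(\bx\by)|_{[s,e-1]}$ of length $\ell$ ends in $\by$.  Hence
  \begin{equation}\label{eqn:lisb}
    \lis_{[s,b]}(\bx\by) \geq \ell \,,
  \end{equation}
  and in particular $s \leq b < e$.  Since $b$ occurs in $\bx$, the
  minimality of $e$ forces $\ell \geq 2$.  Let $f$ be the smallest
  integer for which $\lis_{[s,f]}(\bx_1) = \ell-1$.  The first paragraph
  shows that $f<e$.  We also have $b \leq f$, since otherwise
  $\lis_{[s,b]}(\bx) = \ell$.

  Apply Lemma~\ref{lem:split} to obtain $\bb\by \equiv \by_1\bc'$.  Then
  $\by_1 < b \leq f$, and part (c) gives
  \[
  \bx\by = \bx_1\bd\,\bb\,\by \equiv \bx_1\by_1\,\bd\,\bc' \,.
  \]
  The word $\bd\bc'$ is decreasing.  By (\ref{eqn:lisb}) and (K3), the
  word on the right has an increasing subsequence of length $\ell$ with
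  letters in $[s,b]$.  Removing its last letter shows that
  $\lis_{[s,f-1]}(\bx_1\by_1) \geq \ell-1$.  The induction hypothesis
  now gives $\bx_1\by_1 \equiv \bx_2 f\,\by_1$ for some word $\bx_2$.
  Using Lemma~\ref{lem:split}(c) again, we obtain
  \[
  \bx\by \equiv \bx_2 f\,\by_1\,\bd\,\bc' \equiv \bx_2 f\,\bd\,\bb\,\by
  \,.
  \]

  It remains to show that $f\bd\bb$ is equivalent to a word that ends in
  $e$.  Write $\bd = \bd' e$ and $\bb = b\,\bb'$.  Since $f<e$ and $\bd$
  is decreasing, we have $f\bd' e \equiv \bd' fe$.  Next, $feb \equiv
  fbe$ if $b<f$, while $feb \equiv ebe$ if $b=f$.  In both cases
  $f\bd\bb$ is equivalent to a word that ends in $b\,e\,\bb'$.  Finally
  $b\,e\,\bb' \equiv b\,\bb' e$, because $b\,\bb'$ is decreasing and
  $b<e$.
\end{proof}

\section{Interlacing words}\label{sec:interlace}

A word is {\em interlacing\/} if, for every $i$, there is an occurrence
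of $i-1$ between any two occurrences of $i$.  Given a word $\bu =
u_1\cdots u_p$, let $\pi_k = s_{u_1}\cdots s_{u_k}$ be the ordinary
product, and set
\[
x_k = \pi_{k-1}(u_k) = \pi_k(u_k+1) \,.
\]
If $u_k=i$, then $\pi_k$ is obtained from $\pi_{k-1}$ by exchanging the
values in positions $i$ and $i+1$, and $x_k$ is the value that moves to
position $i+1$.

\begin{lemma}\label{lem:reduced}
  Let $\bu$ be an interlacing word.  For each $i$, the values $x_k$ with
  $u_k=i$ are at most $i$ and decrease strictly with $k$.  Furthermore,
  $\bu$ is reduced, so $w(\bu) = \pi_p$.
\end{lemma}
\begin{proof}
  We prove the first claim by induction on $i$.  Let $u_k=i$.  If no
  $i-1$ precedes $u_k$, then $u_k$ is the first occurrence of $i$, and
  $x_k=i$.  Otherwise let $u_{k'}$ be the last occurrence of $i-1$
  before $u_k$.  No $i$ occurs between $u_{k'}$ and $u_k$, so $x_k =
  \pi_{k'}(i) = x_{k'} \leq i-1$.  Since $\bu$ is interlacing, $k'$
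  increases strictly with $k$.  This proves the first claim.

  For the second claim we show by induction on $k$ that $x_k <
  \pi_{k-1}(i+1)$, where $i=u_k$.  The value in position $i+1$ is
  initially $i+1$, and immediately after an earlier letter $u_j=i$ it is
  $x_j$.  Both are larger than $x_k$.  The only other letter that
  changes this value is $i+1$, and by induction each earlier occurrence
  of $i+1$ increases it.
\end{proof}

Let $m$ be the largest letter of $\bu$ and suppose that it occurs $q$
times.  These occurrences cut $\bu$ into $q+1$ possibly empty segments,
which we call {\em gaps\/} and number from $0$ to $q$.

\begin{lemma}\label{lem:gaps}
  Fix an interlacing word $\bu$ with largest letter $m$, and let $\bv$
  be obtained by inserting copies of $m+1$ in $\bu$.  Then $w(\bv)$
  determines the set $G$ of gaps that receive at least one copy.
\end{lemma}
\begin{proof}
  Using the Hecke relations, we may assume that each gap in $G$ receives
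  one copy, placed at the beginning of the gap.  Then $\bv$ is
  interlacing, so $w(\bv)$ is an ordinary product by
  Lemma~\ref{lem:reduced}.

  Let $\sigma_j$ be the product of the transpositions of $\bu$ that
  precede gap $j$, and set $y_j = \sigma_j(m+1)$.  Then $m+1 = y_0 > y_1
  > \dots > y_q$ by Lemma~\ref{lem:reduced}.  Since $\sigma_j$ fixes
  $m+2$, the conjugate $\sigma_j s_{m+1} \sigma_j^{-1}$ is the
  transposition $(y_j,m+2)$.  It follows that
  \[
  w(\bv)\, w(\bu)^{-1} = \prod_{j \in G} (y_j, m+2) \,,
  \]
  with the factors in increasing order of $j$.  This product moves $y_j$
  if and only if $j \in G$.
\end{proof}

\section{Grassmannians of type A}\label{sec:grass}

\subsection{Admissible tableaux}

Let $T$ be a packed straight tableau with largest entry $z \geq 2$.  Set
$m=z-1$ and $S = T|_{[1,m]}$, and let $S_i$ be the part of $S$ in rows
$i, i+1, \dots$.  A {\em corner\/} is a box outside $\sh(S)$ whose
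addition to $\sh(S)$ gives a Young diagram.  An {\em $m$-box\/} is a box
of $S$ that contains $m$.  The copies of $z$ in $T$ occupy corners, and
placing $z$ in any set of corners gives an increasing tableau.

We order the corners and the $m$-boxes from south-west to north-east,
that is, by column number minus row number.  The $m$-boxes then divide
the corners into groups, which we call {\em gaps}.  An $m$-box comes
before the corner in row $r$ exactly when it belongs to $S_r$.  These
gaps therefore correspond to the gaps in the row word of $S$.

Suppose that the last gap contains a copy of $z$ and that the topmost
copy is in a row $r>1$.  Let $r'<r$ be the row of the next corner, and
let $s$ be the largest integer for which
\[
\lis_{\geq s}(S_r) < \lis_{\geq s}(S) \,.
\]
This inequality holds for $s=1$, because row $r$ of $S$ is shorter than
the first row, and it fails for $s \geq m$.  So $s$ exists.  We call
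$[s,z]$ the {\em row interval\/} of $T$.  In all other situations $T$
has no row interval.  The row interval of $T^\dagger$, if there is one,
is the {\em column interval\/} of $T$.

\begin{defn}\label{def:adm}
  The tableau $T$ is {\em admissible\/} if the following conditions
  hold.\smallskip

  \noin (A) \ If $\al$ is a corner containing $z$, $\be$ is an $m$-box,
  and no $m$-box lies between $\al$ and $\be$, then no corner lies
  between $\al$ and $\be$.\smallskip

  \noin (B) \ If $T$ has a row interval $[s,z]$, then $\lis_{\geq
    s}(S_{r'}) = \lis_{\geq s}(S)$.\smallskip

  \noin (C) \ The transpose $T^\dagger$ satisfies (B).
\end{defn}

Condition (A) implies that each gap contains at most one $z$.  A gap
between two $m$-boxes may contain $z$ only if it consists of a single
corner.  In the first and last gaps, $z$ may occupy only the corner next
to the bounding $m$-box.

\begin{example}\label{ex:fail}
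  Consider the tableaux
  \[
  \ytableaushort{124,3} \qquad\text{and}\qquad
  \ytableaushort{134,25,67} \ .
  \]
  The first violates (A), because the corner $[2,2]$ lies between the
  $3$ and the $4$.  The second satisfies (A) but violates (B).  Here
  $r=3$, $r'=2$, and $s=3$, and we have $\lis_{\geq 3}(S_2) = 1$ while
  $\lis_{\geq 3}(S) = 2$.
\end{example}

The next result makes no assumption about the truncations of $T$.

\begin{prop}\label{prop:necessary}
  Every packed unique rectification target $T$ with largest entry $z
  \geq 2$ is admissible.
\end{prop}
\begin{proof}
  Suppose that (A) fails for $\al$ and $\be$.  After transposing we may
  assume that $\be$ comes before $\al$.  Let $\ga$ be the first corner
  after $\be$.  Then $\ga$ comes strictly before $\al$ in the same gap,
  and we may take $\al$ to be the first corner after $\ga$ that contains
  $z$.  Let $T^+$ and $T^-$ be the tableaux that agree with $T$ outside
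  $\ga$, where $T^+$ has $z$ in $\ga$ and $T^-$ leaves $\ga$ empty.
  Their row words agree except for the segment from $\be$ to $\al$.
  This segment is $m\,\bu\,z\,\bv\,z$ for $T^+$ and $m\,\bu\,\bv\,z$ for
  $T^-$, where $\bu,\bv<m$.  Lemma~\ref{lem:copy} shows that $T^+$ and
  $T^-$ are equivalent.  One of them is $T$, which contradicts (K2).

  Suppose that (B) fails, and set $\ell = \lis_{\geq s}(S)$.  The
  maximality of $s$ gives
  \[
  \ell-1 \leq \lis_{\geq s+1}(S) = \lis_{\geq s+1}(S_r) \leq
  \lis_{\geq s}(S_r) \leq \lis_{\geq s}(S_{r'}) < \ell \,.
  \]
  Hence $\lis_{\geq s}(S_r) = \lis_{\geq s}(S_{r'}) = \ell-1$.  Write
  the row word of $T$ as $\bx\by$, where $\by$ comes from the first
  $r'-1$ rows.  The copy of $z$ in row $r$ extends every increasing
  subsequence of $S_r$.  We therefore have
  \[
  \lis_{[s,z-1]}(\bx) = \ell-1 \,, \qquad \lis_{\geq s}(\bx) = \ell \,,
  \qquad \lis_{[s,z-1]}(\bx\by) = \ell \,.
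  \]
  Since $\by<z$, Lemma~\ref{lem:move} applies with $e=z$ and gives
  $\bx\by \equiv \bx' z\,\by$.

  Form a skew tableau $K$ with row word $\bx' z\,\by$ as follows.  Shift
  the first $r'-1$ rows of $T$ to the right, and write $\bx' z$ along an
  antidiagonal to the south-west of them, with the final $z$ in row
  $r'$.  In a forward slide each entry stays in place or moves up or to
  the left, possibly in both directions.  Any rectification $T'$ of $K$
  therefore has a copy of $z$ in one of its first $r'$ rows.  Thus $T'
  \neq T$, although $T'$ is equivalent to $T$.  This contradicts (K2).

  Condition (C) follows by applying the same argument to $T^\dagger$.
\end{proof}

\begin{prop}\label{prop:step}
  Let $T$ be admissible, and assume that the row word of $T|_{[t,m]}$ is
  interlacing for some $t \leq m$.  Let $T'$ be a straight tableau such
  that $T'|_{[1,m]} = S$ and $w(T') = w(T)$.  Assume also that
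  $\lis_I(T') \leq \lis_I(T)$ if $T$ has a row interval $I$, and that
  $\lds_J(T') \leq \lds_J(T)$ if $T$ has a column interval $J$.  Then
  $T'=T$.
\end{prop}
\begin{proof}
  The tableaux $T$ and $T'$ have the same set of entries, so $T'$ is
  obtained from $S$ by placing $z$ in some corners.  We have
  $w(T'|_{[t,z]}) = w(T|_{[t,z]})$.  By Lemma~\ref{lem:gaps}, the same
  gaps contain $z$ in $T$ and in $T'$.  If such a gap lies between two
  $m$-boxes, then it consists of one corner by (A), so $T$ and $T'$
  agree on it.

  Suppose that the last gap contains $z$.  By (A), the tableau $T$ has
  $z$ only in the first corner of this gap, say in row $r$.  If $r=1$,
  then the gap has no other corner.  Otherwise $T$ has a row interval $I
  = [s,z]$.  Set $\ell = \lis_{\geq s}(S)$.  Since $T$ has no $z$ above
  row $r$ and $\lis_{\geq s}(S_r) < \ell$, we have $\lis_I(T) = \ell$.
  If $T'$ had a copy of $z$ in one of its first $r'$ rows, then (B)
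  would give
  \[
  \lis_I(T') \geq \lis_{\geq s}(S_{r'}) + 1 = \ell+1 \,,
  \]
  contrary to the assumption.  So $T$ and $T'$ agree on the last gap.
  The same argument for the transposed tableaux, using (C), shows that
  they agree on the first gap.
\end{proof}

\subsection{The classification}

The entry $1$ occurs once in any packed straight tableau, and a single
box is a unique rectification target.  The hypothesis of the following
theorem is therefore always satisfied for $t=1$.

\begin{thm}\label{thm:class}
  Let $U$ be a packed straight tableau with largest entry $n$.  Let $t$
  be an entry that occurs once in $U$, such that $U|_{[1,t]}$ is a
  unique rectification target.  The following are equivalent.

  \noin{\rm(a)} $U|_{[1,z]}$ is a unique rectification target for all $z$
  with $t < z \leq n$.

  \noin{\rm(b)} $U|_{[1,z]}$ is admissible for all $z$ with $t < z \leq
  n$.

  \noin In particular, $U$ is a hereditary target if and only if
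  $U|_{[1,z]}$ is admissible for $2 \leq z \leq n$.
\end{thm}
\begin{proof}
  Proposition~\ref{prop:necessary} shows that (a) implies (b).  Assume
  (b).  For $z>t$, condition (A) for $U|_{[1,z]}$ shows that any two
  copies of $z$ in the row word of $U$ are separated by a copy of $z-1$.
  Since $t$ occurs once, the row word of $U|_{[t,m]}$ is interlacing for
  every $m \geq t$.

  We prove (a) by induction on $z$.  Let $T'$ be a straight tableau
  equivalent to $T = U|_{[1,z]}$.  By (K3), the tableaux $T'|_{[1,z-1]}$
  and $U|_{[1,z-1]}$ are equivalent, so they are equal by induction and
  (K2).  The remaining assumptions of Proposition~\ref{prop:step} hold
  by (K3).  Hence $T'=T$, and $T$ is a unique rectification target by
  (K2).
\end{proof}

Longest increasing subsequences can be computed in polynomial time.  The
theorem therefore decides whether $U$ is a hereditary target in time
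polynomial in the number of boxes of $U$.

\begin{cor}
  Distinct hereditary targets have distinct Hecke permutations.
\end{cor}
\begin{proof}
  Let $U$ and $U'$ be hereditary targets with $w(U)=w(U')$.  They have
  the same set of entries, and their row words are interlacing by the
  proof of Theorem~\ref{thm:class}.  Suppose that $U|_{[1,z-1]} =
  U'|_{[1,z-1]}$.  Lemma~\ref{lem:gaps} shows that the same gaps contain
  $z$ in both tableaux, and (A) determines the position of $z$ within
  each such gap.  The claim follows by induction on $z$.
\end{proof}

\subsection{The Littlewood-Richardson rule}

Let $U$ be a hereditary target with largest entry $n$.  Let $\cI(U)$ be
the set of row intervals of the tableaux $U|_{[1,z]}$ for $2 \leq z \leq
n$, and let $\cJ(U)$ be the set of their column intervals.

\begin{thm}\label{thm:rule}
  Let $U$ be a hereditary target of shape $\mu$.  An increasing tableau
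  $T$ rectifies to $U$ if and only if
  \begin{equation}\label{eqn:rule}
    \begin{aligned}
      w(T) &= w(U) \,, \\
      \lis_I(T) &\leq \lis_I(U) && \text{for all } I \in \cI(U) \,, \\
      \lds_J(T) &\leq \lds_J(U) && \text{for all } J \in \cJ(U) \,.
    \end{aligned}
  \end{equation}
  If $X$ is a Grassmannian of type A and $\la,\mu,\nu \subset \La_X$,
  then $c^\nu_{\la,\mu}$ is the number of increasing tableaux of shape
  $\nu/\la$ that satisfy {\rm(\ref{eqn:rule})}.
\end{thm}
\begin{proof}
  By (K2) and (K3), the conditions (\ref{eqn:rule}) are invariant under
  slides, and $U$ satisfies them.  It is therefore enough to show that a
  straight tableau $U'$ satisfying (\ref{eqn:rule}) is equal to $U$.
  The identity $w(U')=w(U)$ shows that $U'$ has the same set of entries
  as $U$ and that $w(U'|_{[1,z]}) = w(U|_{[1,z]})$ for all $z$.  The row
  and column intervals of $U|_{[1,z]}$ are contained in $[1,z]$, so the
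  corresponding inequalities also hold for the truncations.  Finally,
  the row word of each truncation of $U$ is interlacing.  Starting from
  $U'|_{[1,1]} = U|_{[1,1]}$, Proposition~\ref{prop:step} gives
  $U'|_{[1,z]} = U|_{[1,z]}$ for all $z$.  The last statement follows
  because $U$ is a valid target for $X$.
\end{proof}

\begin{example}
  The minimal tableau $M_\mu$ has entry $i+j-1$ in the box $[i,j]$.
  Each copy of $z$ has $z-1$ immediately to its left unless it is in the
  first column, and $z-1$ immediately above it unless it is in the first
  row.  Every gap that contains $z$ is therefore a single corner.  So
  (A) holds and there are no row or column intervals.  In this case
  Theorems \ref{thm:class} and \ref{thm:rule} give \cite[Thm.~6.6]{BS}.
\end{example}

\begin{example}
  Let $T$ be a row-wise superstandard tableau with largest entry $z \geq
  2$ in the box $[i,j]$.  If $j=1$, then this box is the only corner in
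  the first gap.  If $j>1$, then it is the first corner in the last gap.
  Thus (A) holds, and there is no column interval.  A row interval
  exists when $i,j>1$.  Increasing subsequences stay within one row, so
  $s$ is the $j$-th entry from the right in row $i-1$.  This row belongs
  to $S_{r'}$, so (B) holds.  We recover the result of \cite{TY} that
  superstandard tableaux are unique rectification targets.
\end{example}

\begin{example}
  Consider the tableaux
  \[
  U = \ytableaushort{1345,256,6} \qquad\text{and}\qquad
  U' = \ytableaushort{1345,26,5,6} \ .
  \]
  Theorem~\ref{thm:class} shows that $U$ is a hereditary target, with
  $\cI(U) = \emptyset$ and $\cJ(U) = \{[1,5]\}$.  So
  $c^\nu_{\la,(4,3,1)}$ counts the increasing tableaux $T$ of shape
  $\nu/\la$ with $w(T)=w(U)$ whose row word has no decreasing
  subsequence of length three with letters at most $5$.  The last
  condition cannot be omitted, since $w(U')=w(U)$.
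\end{example}

\begin{remark}\label{rmk:open}
  The rectangular tableau with rows $124$ and $345$ is a unique
  rectification target by \cite{G}, but its truncation to $[1,4]$
  violates (A).  So not every valid target is hereditary.
  Theorem~\ref{thm:class} determines how such a tableau can be extended
  through valid targets, and Proposition~\ref{prop:necessary} restricts
  the largest entry of every valid target.  We have not found a
  criterion that covers all increasing tableaux with an invalid
  truncation.
\end{remark}

\section{Maximal orthogonal Grassmannians}\label{sec:og}

Tableaux for a maximal orthogonal Grassmannian have shifted shapes,
which lie on or above the diagonal of $\N^2$.  The {\em doubling\/}
$T^2$ of such a tableau is the union of $T$ with its reflection in the
diagonal.  By \cite[\S7.1]{BS}, every forward slide of $T$ induces a
forward slide of $T^2$.  Buch and Samuel used this to transfer their
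rule for minimal tableaux from type A, and their argument applies to all
hereditary targets that are symmetric across the diagonal.

\begin{cor}
  Let $X$ be a maximal orthogonal Grassmannian and let $U$ be an
  increasing tableau of straight shape $\mu \subset \La_X$ such that
  $U^2$ is a hereditary target.  Then $U$ is a valid target for $X$, and
  $c^\nu_{\la,\mu}$ is the number of increasing tableaux $T$ of shifted
  shape $\nu/\la$ for which {\rm(\ref{eqn:rule})} holds with $T^2$ and
  $U^2$ in place of $T$ and $U$.
\end{cor}
\begin{proof}
  Let $V$ be any rectification of $T$.  Then $V^2$ is a rectification of
  $T^2$.  Since $U^2$ is a unique rectification target,
  Theorem~\ref{thm:rule} shows that $V=U$ if and only if $T^2$ satisfies
  the stated conditions.  These conditions do not depend on $V$, so $U$
  is a unique rectification target for $\La_X$.  The result now follows
  from Proposition~\ref{prop:valid}.
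\end{proof}

\end{document}
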